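# Three word values in p-adic groups: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni, Gelander, Kassabov and Shalev proved that if $G$ is a simply connected semisimple group over $\mathbb Q$ and $p$ is large, then every element of $G(\mathbb Z_p)$ is a product of values of three given non-trivial words. We give a short proof using only the basic structure of semisimple groups, matrices of size two and three, and one auxiliary polynomial. It also gives an explicit bound on $p$.

## 1. Introduction

For a word $w$ in a free group and a group $\Gamma$, let $w(\Gamma)$ be the set of values of $w$ in $\Gamma$. It is a union of conjugacy classes.

Let $G\ne1$ be a semisimple, simply connected algebraic group over $\mathbb Q$, not necessarily simple or split. Fix an embedding $G\subset \mathrm{GL}_n$ to define $G(\mathbb Z_p)$. At all but finitely many primes $G$ has *good reduction*, meaning that its closure in $\mathrm{GL}_{n,\mathbb Z_p}$ is a semisimple group scheme. Let $h\ge2$ be the largest Coxeter number of an absolutely simple factor of $G$. Thus $h-1$ is the largest height of a root.

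**Theorem.** *Let $w_1,w_2,w_3$ be non-trivial words. For all sufficiently large primes $p$,*
$$w_1(G(\mathbb Z_p))\,w_2(G(\mathbb Z_p))\,w_3(G(\mathbb Z_p))=G(\mathbb Z_p).$$
*If the words have length at most $\ell$, it suffices that $G$ has good reduction at $p$ and that $p>\ell(\ell+1)h^2$.*

### Previous proofs

The first assertion is the width-three theorem of [AGKS, Theorem 2.3]. Three cannot be replaced by two [LST, Lemma 4.1]. The separate results of [AGKS] on two words and on commutators are neither used nor treated here.

The proof in [AGKS] uses Borel's theorem that word maps are dominant [Bo], together with point counting and Hensel's lemma, to reduce to $G(\mathbb F_p)$. There it invokes the theorem of Larsen and Shalev that a product of two word maps has irreducible fibres over non-central elements [LS, Theorem 3.3]. Points on those fibres come from estimates of Lang–Weil type.

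The simplest alternative I know replaces the Larsen–Shalev theorem by the method that Nikolov and Pyber [NP] introduced for finite groups. That route still needs Borel's theorem and uniform point counts in the fibres of word maps. It also needs lower bounds for the degrees of representations and Gowers's theorem on quasirandom groups [Go].

### What is new

The proof below uses no dominance or irreducibility theorem, no Weil or Lang–Weil estimate, and no representation theory of finite groups. It quotes no result about word maps or products of conjugacy classes. The reason is that it needs only *one* suitable value of each word, whereas the proofs above need each word to have a large image. I have not found the explicit bound on $p$ in the literature.

Suppose $G$ has good reduction at $p$, and put $\Gamma=G(\mathbb Z_p)$. Let $T$ be the group of $\mathbb Z_p$-points of a maximal torus in a Borel subgroup, as in Section 2. Call $t\in T$ *regular* if $\alpha(t)\not\equiv1 \pmod p$ for every root $\alpha$.

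**Proposition A.** *If $p$ is odd and $C_1,C_2,C_3$ are the conjugacy classes in $\Gamma$ of regular elements $t_1,t_2,t_3\in T$, then $C_1C_2C_3=\Gamma$.*

**Proposition B.** *If $w\neq1$ has length at most $\ell$ and $p>\ell(\ell+1)h^2$, then $w(\Gamma)$ contains a regular element of $T$.*

The Theorem follows at once, since each $w_i(\Gamma)$ is a union of conjugacy classes.

### Sources of the ideas

Ellers and Gordeev [EG] studied products of regular classes over fields through the Gauss decomposition. Hui, Larsen and Shalev [HLS] combined their theorem with the principal $\mathrm{SL}_2$ and the curve $y^2=f(x)^2-4$ to treat words over local fields. We follow that outline, but replace the Ellers–Gordeev theorem by the much easier Lemmas 2 and 3.

Those lemmas are weak forms of known triangular and unitriangular factorisations; see [VSS] for split groups and [GM] for twisted ones. Working up to conjugacy lets us use four unitriangular factors in every type, including ${}^2A_{2n}$, where the factorisation in [GM] is longer. Lemma 5 is a very simple instance of Stepanov's method [Ste], with a Taylor expansion in the spirit of [SV].

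## 2. Notation and standard facts

This section recalls textbook structure theory; see [Co], [SGA3, Exp. XXII–XXIV] and [St]. For $G=\mathrm{SL}_n$ one has $R=\mathbb Z_p$ and $\sigma=1$ below, and $T,U,V$ are the diagonal, upper unitriangular and lower unitriangular matrices.

Let $H$ be the simply connected Chevalley group scheme with the same absolute root system as $G$. Let $\Delta$ be its set of simple roots, $x_\alpha(r)$ its root elements, $\mathbf T$ its split maximal torus, and $\mathbf U,\mathbf V$ its positive and negative unipotent subgroups.

By Lang's theorem and Hensel's lemma, a semisimple group scheme over $\mathbb Z_p$ is quasi-split. Concretely, $\Gamma$ is the group of fixed points $H(R)^\sigma$. Here $R$ is the ring of integers of a finite unramified extension of $\mathbb Q_p$, and $\sigma$ is the Frobenius of $R$ composed with a diagram automorphism $\tau$ of order $[R:\mathbb Z_p]$. Put
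$$T=\mathbf T(R)^\sigma,\qquad U=\mathbf U(R)^\sigma,\qquad V=\mathbf V(R)^\sigma .$$
The group $T$ normalises $U$ and $V$. Write $\Gamma_0,T_0,U_0,V_0$ for the corresponding groups with $R/pR$ in place of $R$. By smoothness, the reduction maps onto these groups are surjective.

**(F1) The big cell.** Multiplication $\mathbf V\times\mathbf T\times\mathbf U\to H$ is an open immersion. Since $R$ is local, an element of $\Gamma$ lies in $VTU$ as soon as its reduction lies in $V_0T_0U_0$.

**(F2) Bruhat decomposition.** Put $B_0=T_0U_0$. Every $B_0$-double coset in $\Gamma_0$ is a product $(B_0s_1B_0)\cdots(B_0s_kB_0)$, where $s_1\cdots s_k$ is a reduced word in the simple reflections of $\Gamma_0$. Each $B_0s_iB_0$ meets $V_0$.

**(F3) Rank one subgroups.** For a $\tau$-orbit $I\subset\Delta$, let $H_I$ be the semisimple subgroup with simple roots $I$. Let $T_I,U_I,V_I$ be the intersections of $T,U,V$ with $H_I(R)$; all are normalised by $T$. Since $H$ is simply connected, so is $H_I$, and $T=\prod_I T_I$. For $I\ne J$, the group $U_I$ commutes with $V_J$, because no root has coefficients of both signs.

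The diagram $I$ is a forest on whose vertices $\tau$ is transitive, so it consists of copies of $A_1$ or of copies of $A_2$. Hence $H_I(R)^\sigma$ is $\mathrm{SL}_2(A)$ or $\mathrm{SU}_3(A)$ for an unramified extension $A$ of $\mathbb Z_p$. In the second case $A$ has a non-trivial Galois involution $a\mapsto\bar a$, and the hermitian form is $z_1\bar z_3-z_2\bar z_2+z_3\bar z_1$. In both cases $T_I,U_I,V_I$ are the diagonal, upper unitriangular and lower unitriangular matrices of the group.

**(F4) The principal $\mathrm{SL}_2$** (see [Se, §2]). For $p>2h$ there is a homomorphism $\varphi:\mathrm{SL}_2(\mathbb Z_p)\to\Gamma$ that sends $\operatorname{diag}(a,a^{-1})$ to an element $t\in T$ with
$$\alpha(t)=a^{2\operatorname{ht}\alpha}\qquad\text{for every root }\alpha .$$

We recall the construction. In a Chevalley basis, write the sum of the positive coroots as $\eta=\sum_{\alpha\in\Delta}m_\alpha h_\alpha$. Together with $n_+=\sum_{\alpha\in\Delta}e_\alpha$ and $n_-=\sum_{\alpha\in\Delta}m_\alpha e_{-\alpha}$, it forms a $\tau$-invariant $\mathfrak{sl}_2$-triple. This gives a $\tau$-invariant homomorphism $\varphi:\mathrm{SL}_2\to H$ over $\mathbb Q$.

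Since $(\operatorname{ad}n_\pm)^{2h-1}=0$, the maps $\exp(r\operatorname{ad}n_\pm)$ are $p$-integral for $r\in\mathbb Z_p$. The adjoint representation of $H$ is a finite morphism, so $\varphi$ sends the elementary matrices, which generate $\mathrm{SL}_2(\mathbb Z_p)$, into $H(\mathbb Z_p)^\tau\subset\Gamma$.

## 3. Three regular classes cover the group

In this section $p$ is odd.

**Lemma 1.** *The conjugacy class in $\Gamma$ of a regular $t\in T$ contains $tU$ and $Vt$.*

*Proof.* Let $N_j\subset\mathbf U(R)$ be generated by the root subgroups of height at least $j$. Then $N_j/N_{j+1}$ is a direct sum of copies of $R$, indexed by the roots of height $j$. For $u,y\in N_j$ we have $u(ty)u^{-1}=ty'$ with $y'=(t^{-1}ut)\,y\,u^{-1}$. In $N_j/N_{j+1}$ this reads
$$y'_\alpha=y_\alpha+(\alpha(t)^{-1}-1)u_\alpha .$$
Each $\alpha(t)^{-1}-1$ is a unit, so we can choose $u$ with $y'\in N_{j+1}$. Repeating this, for any $y\in U$ we find $u\in\mathbf U(R)$ with $u(ty)u^{-1}=t$.

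This $u$ is unique. Indeed, if $\prod_{\alpha>0}x_\alpha(r_\alpha)$ commutes with $t$, then $\alpha(t)r_\alpha=r_\alpha$, so every $r_\alpha$ is $0$. Since $\sigma$ fixes $t$ and $y$, it therefore fixes $u$, and so $u\in\Gamma$. The same argument applies to $Vt=tV$. ∎

**Lemma 2.** *Every $g\in\Gamma$ is conjugate to an element of $VTU$.*

*Proof.* By (F2), every $B_0$-double coset contains a product of elements of $V_0$. Hence $\Gamma_0=B_0V_0B_0=U_0V_0T_0U_0$. Choose $u\in U$ such that the reduction of $u^{-1}g$ lies in $V_0T_0U_0$. By (F1), $u^{-1}g\in VTU$, and then $u^{-1}gu\in VTU$. ∎

**Lemma 3.** *For every $t\in T$, the set $UV$ meets $VtU$. Consequently $VTU\subset VUVU$.*

*Proof.* We first treat the rank one groups of (F3). Their diagonal elements are
$$t(a)=\operatorname{diag}(a,a^{-1})\quad\text{or}\quad t(a)=\operatorname{diag}(a,\bar a/a,\bar a^{-1}),\qquad a\in A^\times .$$
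In $\mathrm{SU}_3(A)$, the group $U_I$ consists of the matrices
$$x(b,c)=\begin{pmatrix}1&b&c\\0&1&\bar b\\0&0&1\end{pmatrix},\qquad c+\bar c=b\bar b,$$
and $V_I$ consists of their transposes.

In either group, a matrix whose top left entry is a unit $a$ lies in $V_I\,t(a)\,U_I$. For $\mathrm{SL}_2$ this is row reduction. For $\mathrm{SU}_3$, the first column $a(1,b,c)^{\mathsf T}$ is isotropic, so $x(b,c)^{\mathsf T}\in V_I$. Multiplying on the left by its inverse gives a matrix that preserves the first coordinate line and hence its orthogonal. That matrix is upper triangular, with top left entry $a$.

So it suffices to find $u\in U_I$ and $v\in V_I$ with $(uv)_{11}=a$. In $\mathrm{SL}_2(A)$ take
$$u=\begin{pmatrix}1&a-1\\0&1\end{pmatrix},\qquad v=\begin{pmatrix}1&0\\1&1\end{pmatrix}.$$
In $\mathrm{SU}_3(A)$, at least one of $a-\bar a$ and $a+\bar a$ is a unit, since their sum is $2a$.

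* If $\delta=a-\bar a$ is a unit, take $u=x(0,\delta)$ and $v=x(1,(a-1)/\delta)^{\mathsf T}$. The elements $\delta$ and $(a-1)/\delta$ have traces $0$ and $1$, as required, and $(uv)_{11}=a$.
* If $a+\bar a$ is a unit, choose $b$ with $(1-b)(1-\bar b)=(a+\bar a)/2$. This is possible because the norm of an unramified extension is onto on units. Then $c=b+(a-1)/2$ satisfies $c+\bar c=b\bar b$. Take $u=x(b,c)$ and $v=x(-2,2)^{\mathsf T}$, so that $(uv)_{11}=1-2b+2c=a$.

In general, write $t=\prod_It_I$ and choose $u_I\in U_I$, $v_I\in V_I$ with $u_Iv_I\in V_It_IU_I$. Fix an order of the orbits. Since $U_I$ commutes with $V_J$ for $I\neq J$, and $T$ normalises all these groups,
$$\Big(\prod_Iu_I\Big)\Big(\prod_Iv_I\Big)=\prod_I(u_Iv_I)\in\prod_I(V_It_IU_I)\subset VtU .$$
Thus $UV$ meets $VtU$. It follows that $t\in VUVU$, and so $VtU\subset VUVU$. ∎

**Proof of Proposition A.** The set $C_1C_2C_3$ is invariant under conjugation. By Lemma 2 it suffices to show that it contains every $g\in VTU$. Since $T$ normalises $U$ and $V$, Lemma 3 gives
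$$VTU=VTU\,t_1t_2t_3\subset VUVU\,t_1t_2t_3=(Vt_1)\,U\,(Vt_2)\,(t_3U).$$
So $g=g_1ug_2g_3$ with $g_1\in Vt_1$, $u\in U$, $g_2\in Vt_2$ and $g_3\in t_3U$. Then
$$g=g_1\cdot(ug_2u^{-1})\cdot(ug_3),$$
and $ug_3\in t_3U$. By Lemma 1, the three factors lie in $C_1$, $C_2$ and $C_3$. ∎

## 4. Every word has a regular value

**Lemma 4.** *Let $w(x_1,\dots,x_d)$ be cyclically reduced of length $\ell\ge1$, and let $p>2\ell$. There are $M_1,\dots,M_d\in\mathrm{SL}_2(\mathbb F_p[X])$ such that $f=\operatorname{tr}w(M_1,\dots,M_d)$ has degree exactly $\ell$.*

*Proof.* Discarding unused variables, assume $d\le\ell$. Assign distinct lines $L_y\subset\mathbb F_p^2$ to the $2d$ letters $y=x_j^{\pm1}$. Let $\pi_y$ be the projection onto $L_y$ along $L_{y^{-1}}$. In a basis taken from $L_{x_j}$ and $L_{x_j^{-1}}$, define $M_j$ by
$$M_j=\begin{pmatrix}X&-1\\1&0\end{pmatrix},\qquad\text{so that}\qquad M_j^{-1}=\begin{pmatrix}0&1\\-1&X\end{pmatrix}.$$
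Each letter $y$ is thus replaced by $X\pi_y$ plus a constant matrix. If $w=y_1\cdots y_\ell$, then $\deg f\le\ell$, and the coefficient of $X^\ell$ is $\operatorname{tr}(\pi_{y_1}\cdots\pi_{y_\ell})$.

Now $\pi_y$ maps $L_{y'}$ isomorphically onto $L_y$ unless $y'=y^{-1}$. Since $w$ is cyclically reduced, $\pi_{y_1}\cdots\pi_{y_\ell}$ maps $L_{y_1}$ isomorphically onto itself. It has rank one, so its trace is non-zero. ∎

**Lemma 5.** *Let $f\in\mathbb F_p[X]$ have degree $\ell\ge1$, with $p>2\ell$. Then $f(x)^2-4$ is a square, possibly zero, for more than $\frac{p}{\ell+1}-2\ell$ elements $x\in\mathbb F_p$.*

*Proof.* Put $F=f^2-4$ and $E=F^{(p+1)/2}$. Writing $E^{(j)}$ for the $j$-th derivative, consider
$$P=F^p+\sum_{j=0}^{\ell}\frac{E^{(j)}}{j!}\,(X^p-X)^j .$$

Let $c$ be the leading coefficient of $f$. Then $F^p$ has leading term $c^2X^{2\ell p}$, and $E$ has leading term $c^2X^{\ell p+\ell}$. The $j$-th summand has degree at most $\ell(p+1)+j(p-1)$, which is less than $2\ell p$ for $j<\ell$. For $j=\ell$ its leading term is $c^2X^{2\ell p}$, because $\binom{\ell p+\ell}{\ell}\equiv1\pmod p$. So $P$ has leading term $2c^2X^{2\ell p}\neq0$.

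Every term of $P$ is divisible by $F^{(p+1)/2-\ell}$. Hence $Q=P/F^{(p+1)/2-\ell}$ is a non-zero polynomial of degree $\ell p+2\ell^2-\ell$.

Taylor's formula, applied to $E^p=E(X^p)=E\big(X+(X^p-X)\big)$, gives
$$P\equiv F^p+E^p=(F+E)^p \pmod{(X^p-X)^{\ell+1}}.$$
Suppose $x\in\mathbb F_p$ and $F(x)$ is not a square. Then $E(x)=-F(x)$ by Euler's criterion. As $p\ge\ell+1$, the congruence shows that $(X-x)^{\ell+1}$ divides $P$. Since $F(x)\neq0$, it also divides $Q$. The number of such $x$ is therefore at most
$$\frac{\deg Q}{\ell+1}<\frac{\ell p}{\ell+1}+2\ell .$$
Subtracting from $p$ proves the lemma. ∎

**Proof of Proposition B.** Conjugating $w$ does not change its set of values. So, decreasing $\ell$ if necessary, we may assume that $w$ is cyclically reduced of length $\ell$. The hypothesis gives $p>2\ell$ and $p>2h$.

Take $M_j$ and $f$ from Lemma 4. By Lemma 5, the number of $x\in\mathbb F_p$ for which $f(x)=\lambda+\lambda^{-1}$ with some $\lambda\in\mathbb F_p^\times$ exceeds
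$$\frac p{\ell+1}-2\ell>\ell h^2-2\ell\ge\ell h(h-1).$$
At most $\sum_{k=1}^{h-1}2k=h(h-1)$ elements $\lambda$ satisfy $\lambda^{2k}=1$ for some $1\le k\le h-1$. Each of them accounts for at most $\ell$ values of $x$. Hence there are $x\in\mathbb F_p$ and $\lambda\in\mathbb F_p^\times$ with
$$f(x)=\lambda+\lambda^{-1},\qquad \lambda^{2k}\ne1\quad(1\le k\le h-1).$$

Lift the matrices $M_j(x)$ to $g_j\in\mathrm{SL}_2(\mathbb Z_p)$, and put $g=w(g_1,\dots,g_d)$. Modulo $p$, its eigenvalues $\lambda^{\pm1}$ are distinct. By Hensel's lemma, $g$ has eigenvalues $a^{\pm1}\in\mathbb Z_p^\times$ with $a\equiv\lambda\pmod p$. Since $a-a^{-1}$ is a unit, $\mathbb Z_p^2$ has a basis of eigenvectors of $g$, which we may scale to have determinant $1$. Thus $\operatorname{diag}(a,a^{-1})$ is conjugate to $g$ in $\mathrm{SL}_2(\mathbb Z_p)$, and so is a value of $w$ there.

Homomorphisms send values of $w$ to values of $w$. By (F4), the element $t=\varphi(\operatorname{diag}(a,a^{-1}))$ therefore lies in $T\cap w(\Gamma)$. For every root $\alpha$ we have $1\le|\operatorname{ht}\alpha|\le h-1$, so $\alpha(t)\equiv\lambda^{2\operatorname{ht}\alpha}\not\equiv1\pmod p$. Hence $t$ is regular. ∎

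This completes the proof of the Theorem.
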